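\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=4pt,topsep=4pt}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathbf1}
\newcommand{\jj}{\mathbf j}
\newcommand{\ee}{\mathbf e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\tp}{^{\mathsf t}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
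\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\ch}{ch}
\title{A short proof of the vertex operator algebra realization\\
of untwisted Haagerup--Izumi centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans and Riesen have announced that, for each odd $N\geq3$, the center
of an untwisted Haagerup--Izumi category on the negative spherical
branch is the module category of a regular vertex operator algebra of
central charge $-16N$. We give a shorter proof of their whole theorem.

Their auxiliary algebra $W_N$ is defined here directly inside a lattice
VOA, using a Virasoro frame obtained from one formula and two screening
operators. A growth estimate for a third-order differential equation
gives $C_2$-cofiniteness. Rationality and the near-group fusion rules
then come from a single count of class functions, made possible by
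McRae's general rigidity theorem. No extension group is computed and no
exceptional module has to be constructed.
\end{abstract}

\section{Introduction and main result}
\label{sec:intro}

This article gives a new proof of a theorem announced by Evans and
Riesen \cite{ER}: at every odd order, the center of an untwisted
Haagerup--Izumi category is realized by a regular vertex operator
algebra. We prove their statement in full.

\begin{theorem}[Evans--Riesen]
\label{thm:main}
Let $N\geq3$ be odd, and set:
\[
 G=\Z/N,\qquad \mu=N^2+4,\qquad t=\frac{\sqrt\mu-N}2,\qquad
 \delta=t^{-1}=t+N.
\]
There exist a spherical fusion category $\HH_N$ and vertex operator
algebras $W_N$, $E_N$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\HH_N$ is an untwisted cyclic Haagerup--Izumi category for $G$,
with $\dim g=1$, $\dim(g\rho)=-t$ and $\FPdim(g\rho)=\delta$.
\item $W_N$ and $E_N$ are simple, self-contragredient, $C_2$-cofinite,
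regular and rational, of central charges $-5N$ and $-16N$. There are
ribbon equivalences:
\[
 \Rep(W_N)\simeq\PP_N\boxtimes Z(\HH_N),\qquad
 \Rep(E_N)\simeq Z(\HH_N),
\]
with $\PP_N$ pointed, nondegenerate and of rank $2^N$.
\item $W_N$ is of CFT type, with $(W_N)_1=0$. The algebra $E_N$ is
integer graded with least degree $-(N-1)/2$, so it is not of CFT type.
It has $N^2+3$ irreducible modules.
\item $Z(\HH_N)$ is modular. With $S_{\one,\one}=1/\dim\HH_N$, its
modular data are \eqref{eq:S} and \eqref{eq:T} below, that is,
$\MD_-(\Z/N;\Z/\mu,\ b\mapsto b^2/\mu)$ in the notation of
\cite[Appendix F.1]{GSY}. This holds for every $\mu$, squarefree or not.
\end{enumerate}
\end{theorem}

No result of \cite{ER}, or of the manuscript it summarizes, is assumed.

\subsection*{AI disclosure}
This article, including its new arguments, was written by an AI system.
It has not been checked by a human reader.

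\subsection*{Background and method}
The categories originate with Izumi \cite{Izumi}. Evans and Gannon
studied their modular data and their nonunitary forms \cite{EG11,EG17},
and existence at all odd orders is due to Huang \cite{HuangTC} and to
Gannon--Schopieray--Yadav \cite{GSY}. The Virasoro sum underlying $W_N$
was proposed by Evans \cite{Evans}, on the model of Creutzig--Gaiotto
\cite{CG}.

The only earlier proof of Theorem~\ref{thm:main} known to us is that of
Evans and Riesen. By the account in \cite{ER}, it takes more than thirty
sections and eight appendices. Most of them serve three purposes, and we
replace all three.
\begin{enumerate}
\item They build $W_N$ by categorical gluing and then recognize its
multiplication inside a lattice algebra $A$ (their Sections 4--10).
We write down the frame in $A$ and define $W_N$ as the sum of the
degenerate submodules. There is then nothing to recognize.
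\item They prove $\Ext^1(W_N,-)=0$ by mode calculations (Sections 12--16
and Appendices A--H). We count instead. The category of $A$-modules has
an $(N^2+1)$-dimensional space of class functions and at least $N^2+1$
simple objects. By a theorem of Shimizu it is therefore semisimple.
\item They construct the remaining simple modules and prove that the
list is complete (Sections 19--28). Here the same count gives the
near-group rules, and the modules are read off from the transform of the
vacuum character.
\end{enumerate}
The count needs the module category to be rigid before it is known to be
semisimple. This is supplied by a general theorem of McRae
\cite{McRae}, which appeared after \cite{ER}. That theorem carries no
information about semisimplicity: the triplet algebras satisfy its
hypotheses, lie in lattice VOAs, and are not rational.
Section~\ref{sec:scope} lists the ideas that we take from earlier work.

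\paragraph{Conventions.}
We work over $\C$, and $\dim$ is the spherical dimension. An untwisted
cyclic Haagerup--Izumi category has simple objects $g,g\rho$ for
$g\in G$, pointed part $\Vect_G$ with trivial associator, and rules
$\rho g=(-g)\rho$ and $\rho^2=\one\oplus\bigoplus_gg\rho$.
A VOA is integer graded and lower bounded, with finite-dimensional
homogeneous spaces. It is regular if all weak modules are direct sums of
simple ordinary ones; this implies rationality. We write $\Rep(V)$ for
the category of grading-restricted generalized modules. Put
$\e(x)=\exp(2\pi ix)$, let $\ee_i$ be the standard basis of $\Z^N$, and
let $\jj=(1,\dots,1)$. Indices run over $0,\dots,N-1$ and are read
cyclically. We usually omit the subscript $N$.

\section{The cyclic VOA inside a lattice algebra}
\label{sec:construction}

Define:
\[
 \psi_j=\frac{t+j+1}{t+j},\qquad c_j=13-6(\psi_j+\psi_j^{-1}),\qquad
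 h_j(r,s)=\frac{(\psi_jr-s)^2-(\psi_j-1)^2}{4\psi_j}.
\]
Each $\psi_j$ is irrational and greater than $1$. For rational $r,s$, let
$M_j(r,s)$ be the Verma module of central charge $c_j$ and weight
$h_j(r,s)$. It determines $(r,s)$ up to an overall sign. Let $U$ be the
tensor product of the $N$ Virasoro VOAs, with modes $L^{(j)}_n$. We use
three standard facts about irrational $\psi_j$.
\begin{enumerate}[label=(V\arabic*)]
\item \cite{FF,IK} For positive integers $r,s$, the module $M_j(r,s)$
has exactly one nonzero proper submodule. It is isomorphic to
$M_j(r,-s)$ and is generated by a singular vector
$\xi=L_{-1}^{rs}+\cdots$. The quotient $L_j(r,s)$ is a \emph{Kac
module}. Verma modules not of this form are simple. Grading-restricted
generalized modules split into blocks, and the only blocks with more
than one simple module are the pairs $\{L_j(r,s),M_j(r,-s)\}$. The Fock
module with labels $(r,s)$, normalized as below, is the contragredient
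of $M_j(r,s)$ if $r,s$ are positive integers, and is $M_j(r,s)$
otherwise.
\item \cite{FF,FZ} If $r,s$ are odd, $L_j(r,s)$ can couple a simple
module of weight $h_j(r',s')$ only to simple modules of weight
$h_j(r'',s'')$ with $(r'',s'')\in(r',s')+2\Z^2$.
\item \cite{CJORY,Deligne} The $C_1$-cofinite $U$-modules are the finite
sums of tensor products of Kac modules. They form a semisimple rigid
braided category $\KK$, with $\mathfrak{sl}_2$ fusion rules in each of
the $2N$ labels. The image of an intertwining operator from two objects
of $\KK$ again lies in $\KK$ \cite{MiyC1}. A VOA extension of $U$ that
is a sum of such modules is an algebra in the direct limit completion of
$\KK$ \cite[Theorem 7.5]{CMY}.
\end{enumerate}

\paragraph{The frame.}
Take an orthogonal basis $p_j$ of $\mathbb R^N$ with
$(p_j,p_j)=2\psi_j$, and put:
\[
 d_j=\frac{p_j}{t+j+1},\quad B_k=\sum_{j<k}d_j,\quad
 \alpha_j=B_j+p_j,\quad \beta_j=p_j-\frac{p_{j-1}}{\psi_{j-1}},\quad
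 B=B_N=\sum_j\beta_j.
\]
Since $(d_j,d_j)=2/(t+j)-2/(t+j+1)$, telescoping gives $(B,B)=2N$ and:
\begin{equation}
 (\alpha_a,\alpha_b)=2\delta_{ab}+\frac2t,\qquad
 (\alpha_a,B)=\frac2t,\qquad \sum_{a<k}\alpha_a=(t+k)B_k.
 \label{eq:alpha}
\end{equation}
Also $\beta_j=\alpha_j-\alpha_{j-1}$ for $j\geq1$. The Gram matrix of the
$\beta_j$ is $2K_+$, where:
\[
 x\tp K_\pm x=Nx_0^2+\sum_{i<N-1}(x_i-x_{i+1})^2+(x_{N-1}\mp x_0)^2.
\]
Write $\beta(x)=\sum x_i\beta_i$ and $\Lambda=\beta(\Z^N)$. All inner
products in $\Lambda$ are even, so $V_\Lambda$ needs no cocycle. Call
$\sum x_i$ the \emph{height} of the momentum $\beta(x)$. The
\emph{leading term} of a vector is its component of least height.

The free-field vectors
$\omega_j^0=p_j(-1)^2\one/(4\psi_j)+\frac12d_j(-2)\one$ are commuting
Virasoro vectors of central charges $c_j$. Their sum $\omega^0$ has
central charge $N-3(B,B)=-5N$, and gives $e^{\beta(x)}$ the weight:
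\begin{equation}
 \sum_i(x_i-x_{i+1})^2+Nx_0(x_0-1).
 \label{eq:weight}
\end{equation}

\begin{proposition}
\label{prop:frame}
There are commuting Virasoro vectors $\omega_j\in V_\Lambda$ of central
charges $c_j$ such that $\omega_j-\omega_j^0$ has only terms of positive
height, and $\sum_j\omega_j=\omega^0+\frac12\partial^2e^B$.
\end{proposition}

\begin{proof}
We first work in the sublattice $\Lambda^0=\{x_0=0\}$, which is
orthogonal to $B$. For $0\leq k\leq N$, put:
\[
 \Omega_k^0=\sum_{j<k}\omega_j^0,\qquad
 \Omega_k=\Omega_k^0+\frac1{t+k}\sum_{a<k\leq b}e^{\alpha_b-\alpha_a}.
\]
Abbreviate $\gamma(-1)v$ to $\gamma v$, and let $\bar\gamma$ be the
projection of $\gamma$ on the span of $p_0,\dots,p_{k-1}$. This
projection fixes $\alpha_a$ for $a<k$, and sends $B$ and the other
$\alpha_b$ to $B_k$. Every bracket below follows from skew-symmetry and
the rules:
\[
 [\Omega^0_k{}_\lambda e^\gamma]
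 =\bigl(\bar\gamma+\tfrac\lambda2(\bar\gamma,\bar\gamma-B_k)\bigr)e^\gamma,
 \qquad
 [e^\gamma{}_\lambda e^{\gamma'}]=
 \begin{cases}(\lambda+\gamma)e^{\gamma+\gamma'},&(\gamma,\gamma')=-2,\\
 0,&(\gamma,\gamma')\geq0.\end{cases}
\]
Let $k\leq l$. Only momenta $\alpha_b-\alpha_a$ with $a<k$ and $b\geq l$
contribute to $[\Omega_k{}_\lambda(\omega^0-\Omega_l)]$. After
multiplication by $(t+k)(t+l)$, the coefficient of
$e^{\alpha_b-\alpha_a}$ is:
\[
 -(t+k)(\lambda+B_k-\alpha_a)+(t+l)(\lambda+B_l-\alpha_a)
 -\sum_{k\leq c<l}(\lambda+\alpha_c-\alpha_a).
\]
This vanishes by \eqref{eq:alpha}. So the vectors
$\omega^1_j=\Omega_{j+1}-\Omega_j$ commute with each other, and their sum
is $\omega^0$. The exponentials are $\omega^0$-primary of weight two.
Hence $[\omega^1_j{}_\lambda\omega^1_j]=[\omega^0{}_\lambda\omega^1_j]$
is the Virasoro bracket of central charge $c_j$. Let $C$ be the
subalgebra generated by the $\omega_j^1$.

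To close the cycle, consider the following vectors in
$V_{\Lambda^0}$-modules:
\[
 s^+=\sum_be^{\alpha_b},\qquad s^-_\zeta=\sum_be^{(1+\zeta)B-\alpha_b}.
\]
The same rules and \eqref{eq:alpha} give:
\[
 [\Omega_k{}_\lambda s^+]=(\lambda+\partial)
 \Bigl(\sum_{a<k}e^{\alpha_a}+\frac k{t+k}\sum_{b\geq k}e^{\alpha_b}\Bigr),
 \qquad
 [\Omega_k{}_\lambda s_0^-]=(\lambda+\partial)\,
 \frac{t+N}{t+k}\sum_{a<k}e^{B-\alpha_a}.
\]
Thus $s^+$ and $s^-_0$ are screening currents for $C$. Since
$(\alpha_a,B-\alpha_b)=-2\delta_{ab}$, the zero mode $s^+_{(0)}$ is
defined on $V_{\Lambda^0+B-\alpha_0}$. It is a $C$-module map into
$V_{\Lambda^0+B}\subset V_\Lambda$.

The zero mode $D_\zeta=(s^-_\zeta)_{(0)}$ is a derivation from
$V_{\Lambda^0}$ to the module $V_{\Lambda^0+(1+\zeta)B-\alpha_0}$.
Identify these modules as vector spaces by shifting momenta; all
operators then depend polynomially on $\zeta$. Differentiate the Leibniz
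rule at $\zeta=0$. Because $D_0$ kills $C$, the derivative $\dot D$ is a
derivation on $C$. We obtain a weight-preserving derivation:
\[
 \Delta=s^+_{(0)}\circ\dot D:C\longrightarrow V_{\Lambda^0+B}.
\]
The vector $s^-_\zeta$ is primary of weight
$1-\sqrt\mu\,\zeta+N\zeta^2$, so
$\dot D\omega^0=-\sqrt\mu\,\partial s_0^-$. Also
$s^+_{(0)}s^-_0=\sum_b\alpha_be^B=(t+N)\partial e^B$. We may therefore
rescale $\Delta$ so that $\Delta\omega^0=\frac12\partial^2e^B$.

Set $\omega_j=\omega_j^1+\Delta\omega_j^1$. By \eqref{eq:weight}, all
weights with $x_0=2$ are at least $2N>3$. So the vectors
$\Delta\omega^1_j$ commute, and the $\omega_j$ have the same brackets as
the $\omega_j^1$. Finally, weight two and $x_0=1$ force every
$x_i\geq0$, which gives the assertion on heights.
\end{proof}

Let $A$ be $V_\Lambda$ with conformal vector $\sum\omega_j$. The extra
term leaves $L_{-1}$ and $L_0$ unchanged and adds $e^B_{(0)}$ to $L_1$.
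By \eqref{eq:weight}, $A_0=\C\one\oplus\C e^B$, and $A_1$ is spanned by
the vectors $\gamma(-1)\one$ and $\gamma(-1)e^B$. The operator $L_1$
sends these to $-(\gamma,B)(\one+e^B)$ and $0$. Hence:
\begin{equation}
 L_1A_1=\C(\one+e^B).
 \label{eq:L1}
\end{equation}

\paragraph{The degenerate part.}
Let $\FF(r)$ be the Fock space of momentum $\beta(\jj-r)/2$. Under the
$\omega_j^0$ it is the tensor product of the Fock modules with labels
$(r_j,r_{j+1})$. Height filters every $A$-module by $U$-submodules, and
the graded pieces are sums of the $\FF(r)$. For $r\in\Z_{>0}^N$, write
$L(r)=\bigotimes_jL_j(r_j,r_{j+1})$. Its lowest weight is
$(r\tp K_+r-N)/4$.

\begin{lemma}
\label{lem:kac}
For $\epsilon\in\{0,1\}^N$, let $J_\epsilon$ be the sum of the
$U$-submodules of $V_{\Lambda+\beta(\epsilon)/2}$ that lie in $\KK$.
Then:
\[
 J_\epsilon=\bigoplus_{r\in\Z_{>0}^N,\ r\equiv\jj+\epsilon\ (2)}L(r).
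\]
The highest weight vector of $L(r)$ has as leading term the exponential
in $\FF(r)$, up to a scalar.
\end{lemma}

\begin{proof}
By (V1), only the $L(r)$ listed can occur. The block of $L(r)$ is
filtered by the $2^N$ modules $\FF(\pm r_0,\dots,\pm r_{N-1})$. Among
these $\FF(-r)$ has the greatest height, so it is a submodule. It is a
Verma module for $U$; let $v^-$ generate it. A sign change between
positions $j$ and $j+1$ raises the $L_0^{(j)}$-weight, and a nonconstant
pattern has at least two sign changes. So the lowest weight space of the
block is spanned by $v^-$ and a lift $v^+$ of the exponential in
$\FF(r)$.

Let $\xi_j$ be the singular vector operator in the $j$th factor. The
vector $\xi_jv^+$ has zero image in $\FF(r)$, and only its $j$th weight
is raised. Therefore $\xi_jv^+=a_jv^-$, with $a_j$ a lowering operator in
the $j$th factor. For $l\neq j$, the identity $\xi_l\xi_j=\xi_j\xi_l$
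gives $a_j\otimes\xi_l=\xi_j\otimes a_l$. Thus $a_j=c\,\xi_j$ with $c$
independent of $j$, and $w=v^+-cv^-$ is killed by every $\xi_j$. No other
line in the lowest weight space has this property. Lastly,
$(L_0^{(j)}-h_j(r_j,r_{j+1}))w$ is a multiple of $v^-$ killed by $\xi_l$
for $l\neq j$, so it is zero. Hence $Uw\cong L(r)$.
\end{proof}

By (V3), lattice products send $J_\epsilon\times J_{\epsilon'}$ into
$J_{\epsilon+\epsilon'}$, the sum being taken modulo $2$. In particular
we have a conformal subalgebra of $A$:
\[
 W=J_0=\bigoplus_{m\in\Z_{\geq0}^N}W(m),\qquad W(m)=L(\jj+2m).
\]
Let $w_m$ be the highest weight vector of $W(m)$ with leading term
$e^{-\beta(m)}$. Its weight is $m\tp K_+m+Nm_0$, which is at least $2$
for $m\neq0$. So $W$ is of CFT type and $W_1=0$. Every nonzero vector of
$W(m)$ has its leading term in $\FF(\jj+2m)$. Writing $|m|=\sum m_i$ and
comparing leading terms gives:
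\begin{equation}
 (w_m)_{(-1-(\beta(m),\beta(m')))}w_{m'}\in
 w_{m+m'}+\bigoplus_{|m''|<|m+m'|}W(m'').
 \label{eq:lead}
\end{equation}
Hence $W$ is generated by $U$ and the vectors $\phi_i=w_{\ee_i}$.

\begin{proposition}
\label{prop:simple}
The VOA $W$ is simple and self-contragredient. As $W$-modules,
$A=W\oplus T$ with $T$ self-contragredient.
\end{proposition}

\begin{proof}
Fix $i$. Regard $X=L_{i-1}(1,3)$ and $X'=L_i(3,1)$ as self-dual objects
of $\KK$, so that $W(\ee_i)=X\boxtimes X'$. By the fusion rules,
$W(\ee_i)$ maps $W(m)$ into $W(m-\ee_i)\oplus W(m)\oplus W(m+\ee_i)$.
Under duality, multiplication by $W(\ee_i)$ becomes a pair of right
$W$-module maps:
\[
 f:X\boxtimes W\to X'\boxtimes W,\qquad g:X'\boxtimes W\to X\boxtimes W.
\]
We have $\End_W(X\boxtimes W)=\Hom_U(X,X\boxtimes W)=\C$, so $gf$ is a
scalar $\kappa_i$.

The objects $X\boxtimes W(m)$ and $X'\boxtimes W(m+\ee_i)$ share exactly
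one simple summand. It has multiplicity one in both $X\boxtimes W$ and
$X'\boxtimes W$. On this summand $f$ represents the product
$W(\ee_i)\times W(m)\to W(m+\ee_i)$, which is nonzero by
\eqref{eq:lead}. The map $g$ represents the lowering product
$W(\ee_i)\times W(m+\ee_i)\to W(m)$. So all lowering products are nonzero
if $\kappa_i\neq0$, and all vanish if $\kappa_i=0$. If every $\kappa_i$
is nonzero, each nonzero ideal descends to $W(0)$, and $W$ is simple.

Suppose that $\kappa_i=0$. The product $W(\ee_i)\times W(m)\to W(m)$ also
vanishes: otherwise both $f$ and $g$ would be nonzero on the summand
$W(m)$, which again has multiplicity one. Give $W(m)$ the degree $m_i$.
The generators of $W$ now act homogeneously, so this is a vertex algebra
grading. Take $w=w_{\jj}$, of weight $2N$. Its $n$th power under Zhu's
product has degree $n$ and weights at most $2Nn$. Weights in degree $n$
grow like $n^2$, so this power is zero for large $n$. Thus the zero mode
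$o(w)$ is nilpotent on $A_0$.

On the other hand, $2N\,o(w)e^B=L_1(w_{(2N-2)}e^B)$ lies in $L_1A_1$, and
$o(w)e^B$ has leading term $\one$. By \eqref{eq:L1}, $o(w)e^B=\one+e^B$.
As $o(w)\one=0$, the operator $o(w)$ fixes $\one+e^B$. This contradiction
proves simplicity.

Invariant bilinear forms on $A$ correspond to functionals on
$A_0/L_1A_1$ \cite{Li}. By \eqref{eq:L1} there is one with
$\langle\one,\one\rangle=1$. It is nondegenerate on both simple algebras
$A$ and $W$. Take $T=W^\perp$.
\end{proof}

\section{Regularity}
\label{sec:regularity}

\begin{proposition}
\label{prop:C2}
The VOA $W$ is $C_2$-cofinite.
\end{proposition}

\begin{proof}
Let $R_W=W/C_2(W)$. The sum
$\sum_im_i(\beta_i,\beta(m))=(\beta(m),\beta(m))$ grows quadratically.
So, for all but finitely many $m$, some $i$ has $m_i\geq1$ and
$(\beta_i,\beta(m-\ee_i))\geq1$. For such $m$, \eqref{eq:lead} puts $w_m$
in $C_2(W)$ modulo summands with smaller $|m|$. The same holds for all of
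$W(m)$, because the $L^{(j)}_{-n}$, $n\geq1$, preserve $C_2(W)$. Thus
finitely many $W(m)$ span $R_W$. The singular vectors are monic in
$L^{(j)}_{-1}$, so $R_W$ is a finite module over the subalgebra generated
by the classes of the $\omega_j$. It remains to show that every algebra
homomorphism $\varphi:R_W\to\C$ kills the $\omega_j$.

The derivation $L^{(j)}_{-1}$ of $R_W$ kills this subalgebra. In
characteristic zero it preserves each minimal prime, and it vanishes on
the corresponding domain, which is algebraic over the image of the
subalgebra. Hence, for all $v\in W$:
\[
 \varphi(L^{(j)}_{-2}v)=\varphi(\omega_j)\varphi(v),\qquad
 \varphi(L^{(j)}_{-n}v)=0\quad(n=1\text{ or }n\geq3).
\]

Fix $i$, and put $\phi=\phi_i$, $L_n=L_n^{(i)}$, $\psi=\psi_i$ and
$h=h_i(3,1)=2\psi-1$. For $v\in W$, the function
$[v]=\varphi(Y(v,z)\phi)$ is a Laurent polynomial in $z$. The preceding
formulas give:
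\[
 [L_{-2}v]=\bigl(\varphi(\omega_i)+hz^{-2}\bigr)[v]-z^{-1}[L_{-1}v],\qquad
 [L_{-3}v]=-2hz^{-3}[v]+z^{-2}[L_{-1}v].
\]
The singular vector relation is
$L_{-1}^3\phi=(4\psi L_{-2}L_{-1}-2\psi hL_{-3})\phi$. It expresses
$[L_{-1}^3\phi]$ through $[\phi]$, $[L_{-1}\phi]$, $[L_{-1}^2\phi]$ in
the same way that $y'''$ is expressed through $y,y',y''$ by:
\begin{equation}
 y'''+\frac{4\psi}zy''-\Bigl(a^2+\frac{2\psi h}{z^2}\Bigr)y'
 -\frac{4\psi h^2}{z^3}y=0,\qquad a^2=4\psi_i\,\varphi(\omega_i).
 \label{eq:ode}
\end{equation}
Let $\mathsf A(z)$ be the companion matrix of \eqref{eq:ode}. The factor
$i-1$ gives a second equation of this form, with
$\widetilde\psi=1/\psi_{i-1}$ and
$\widetilde a^2=4\varphi(\omega_{i-1})/\psi_{i-1}$. We mark its data by
tildes. On the descendants of $\phi$ in these two factors,
$\partial=L_{-1}+\widetilde L_{-1}$. So the matrix
$\mathsf f=([L_{-1}^p\widetilde L_{-1}^q\phi])_{0\leq p,q\leq2}$
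satisfies:
\[
 \mathsf f'=\mathsf A\mathsf f+\mathsf f\widetilde{\mathsf A}\tp.
\]
It is nonzero, since the highest pole of $[\phi]$ has coefficient
$\langle\phi,\phi\rangle\neq0$.

We claim that $|a|=|\widetilde a|$. By symmetry it suffices to exclude
$|a|>|\widetilde a|$. The indicial polynomial of \eqref{eq:ode} is
$P(s)=(s+2h)(s+h)(s-h-1)$. Its roots are irrational and distinct modulo
$\Z$, and likewise for the second equation. Choose a solution of
$\mathsf g'=-\widetilde{\mathsf A}\tp\mathsf g$ that is an eigenvector of
the monodromy and has $\mathsf f\mathsf g\neq0$. Then
$(\mathsf f\mathsf g)'=\mathsf A\mathsf f\mathsf g$. The first entry of
$\mathsf f\mathsf g$ is therefore a nonzero Frobenius solution
$z^s\sum_nb_nz^{2n}$ of \eqref{eq:ode}, with:
\[
 \frac{b_{n+1}}{b_n}=\frac{a^2(s+2n)}{P(s+2n+2)}\sim\frac{a^2}{4n^2}.
\]
As $s$ is irrational, the series does not terminate, and it has
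exponential type exactly $|a|$. But $\widetilde{\mathsf A}(\infty)$ has
eigenvalues $0,\pm\widetilde a$. By Gronwall's inequality, $\mathsf g$
and hence $\mathsf f\mathsf g$ have exponential type at most
$|\widetilde a|$. This proves the claim.

We have shown that
$|\varphi(\omega_{i-1})|=\psi_{i-1}\psi_i\,|\varphi(\omega_i)|$ for every
$i$. Since all $\psi_j>1$, one turn around the cycle gives
$\varphi(\omega_j)=0$.
\end{proof}

\paragraph{Lattice modules and characters.}
Expanding along the entry $(0,0)$ gives $\det K_+=N^2$ and
$\det K_-=\mu$. Put $\Gamma_\pm=K_\pm^{-1}\Z^N/\Z^N$, with quadratic form
$q(a)=a\tp K_\pm a$ modulo $\Z$. The elements of $\Gamma_+$ are
$a_i=(u+iv)/N$, and $q(a)=(u^2-v^2)/N$. So $\Gamma_+$ is $(\Z/N)^2$ with
the hyperbolic form $q(x,y)=xy/N$. For $\Gamma_-$ we have:
\begin{equation}
 q(K_-^{-1}\ee_0)=(K_-^{-1})_{00}=N/\mu,
 \label{eq:gen}
\end{equation}
since the complementary minor is the $A_{N-1}$ Cartan matrix. As
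$\gcd(2N,\mu)=1$, the group $\Gamma_-$ is cyclic with this generator.

The simple $A$-modules are
$V_{\epsilon,a}=V_{\Lambda+\beta(\epsilon/2+a)}$, for
$\epsilon\in\{0,1\}^N$ and $a\in\Gamma_+$. They form a pointed braided
category \cite{DL}. Intertwining operators involve the conformal vector
only through $L_{-1}$, so $V_{\Lambda+\gamma}$ has the usual
self-braiding $\e((\gamma,\gamma)/2)$. Its twist is
$\e((\gamma,\gamma-B)/2)$. Hence $V_{\epsilon,a}$ has dimension
$(-1)^{\epsilon\tp K_+\jj}$. We abbreviate $V_{0,a}$ to $V_a$.

The \emph{frame character} $\ch M$ of a $W$-module is the formal trace of
$\prod_j\e(\tau_j(L_0^{(j)}-c_j/24))$. For $a\in\Gamma_\pm$, define:
\[
 \theta^\pm_{\epsilon,a}=\sum_{r\in\jj+\epsilon+2a+2\Z^N}\ \prod_j
 \ch M_j(r_j,r_{j+1}),\qquad r_N=\pm r_0.
\]
Then $\theta^\pm_{\epsilon,a}=\theta^\pm_{\epsilon,-a}$. Expand
$\ch L_j(r,s)=\ch M_j(r,s)-\ch M_j(r,-s)$ in Lemma~\ref{lem:kac}. Each
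term with an even number of minus signs occurs twice in $\theta^+$, and
each term with an odd number occurs twice in $\theta^-$. The terms with
some $r_i=0$ are the same in both series. Thus:
\begin{equation}
 \ch V_{\epsilon,a}=\theta^+_{\epsilon,a},\qquad
 \ch J_\epsilon=\tfrac12(\theta^+_{\epsilon,0}-\theta^-_{\epsilon,0}).
 \label{eq:char}
\end{equation}
Up to the factor $\prod_j\eta(\tau_j)^{-1}$, these are theta series of
cosets of a lattice with Gram matrix $2K_\pm$, in the orthogonal
coordinates $p_j$. For the minus sign, replace $\beta_0$ by
$p_0+p_{N-1}/\psi_{N-1}$. Since $K_+\equiv K_-$ modulo $2$, Poisson
summation shows that $\tau_j\mapsto-1/\tau_j$ acts by:
\begin{equation}
 \theta^\pm_{\epsilon,a}\longmapsto\sum_{\epsilon',b}
 S^{\PP}_{\epsilon\epsilon'}\,
 \frac{\e(2a\tp K_\pm b)}{|\Gamma_\pm|^{1/2}}\,\theta^\pm_{\epsilon',b},
 \qquad
 S^{\PP}_{\epsilon\epsilon'}=2^{-N/2}(-1)^{(\jj+\epsilon)\tp K_+(\jj+\epsilon')}.
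 \label{eq:poisson}
\end{equation}

Two consecutive entries of $a\in\Gamma_\pm$ determine $a$. So, when
$a\neq0$, no two consecutive labels in $\theta^\pm_{\epsilon,a}$ are
integers. The Verma modules that occur are then simple and alone in their
blocks; we call them \emph{generic}. The first factor of such a module
determines the sign $\pm$ and the class $\{a,-a\}$, and its labels
determine $\epsilon$. If $\epsilon=0$, no label is zero, so the module
determines $r$ up to an overall sign. Hence $\theta^\pm_{0,a}$ is
multiplicity free for $a\neq0$.

\begin{lemma}
\label{lem:end}
The $W$-module $T$ is simple and not isomorphic to $W$. For $a\neq0$, we
have $\End_W(V_a)=\C$.
\end{lemma}

\begin{proof}
Let $M\subset A$ be a nonzero $W$-submodule. Apply modes of the $w_m$ to
a vector of $M$ and take leading terms. This shows that the associated
graded module of $M$ projects nontrivially to $\FF(r)$ whenever all
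entries of $r$ are odd and large. The socle of $\FF(r)$ is $L(r)$, so
$L(r)$ is a composition factor of $M$. Now $L(r)$ occurs twice in $A$,
hence once in $T$. If $0\neq M\subsetneq T$, it would occur both in $M$
and in $(T/M)^\vee\cong M^\perp\cap T$, which is impossible. So $T$ is
simple. Unlike $W$, it has no submodule in $\KK$.

The module $V_a$ is a multiplicity-free sum of generic Verma modules,
indexed by $r$. An endomorphism is a scalar on each. By leading terms,
$\phi_i$ maps the summand $r$ nontrivially to the summand $r+2\ee_i$. So
all the scalars agree.
\end{proof}

\paragraph{The count.}
We need four general results.
\begin{enumerate}[label=(C\arabic*)]
\item \cite{McRae} If $V$ is a simple, nonnegatively graded,
self-contragredient, $C_2$-cofinite VOA, then $\Rep(V)$ is a
nondegenerate finite ribbon category, possibly not semisimple.
\item Let $\DD$ be a nondegenerate finite ribbon category. Let $A\in\DD$
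be a simple commutative algebra with trivial twist, such that
$\Hom(\one,A)=\C$ and $\one$ is a direct summand of $A$. Then $A$ is
symmetric Frobenius, and it is exact by \cite{CSZ}. By \cite{SY},
$\DD_A$ is a finite tensor category that inherits the pivotal structure.
If $F$ is the free-module functor, then
$X\boxtimes M\mapsto F(X)\otimes_AM$ lifts to a braided equivalence
$\DD\boxtimes(\DD_A^{\mathrm{loc}})^{\mathrm{rev}}\simeq Z(\DD_A)$.
\item \cite{Shimizu} Let $\MM$ be a pivotal finite tensor category, and
let $I$ be right adjoint to the forgetful functor $Z(\MM)\to\MM$.
Internal characters embed the algebra $K_0(\MM)\otimes\C$ in the algebra
of class functions $\End(I(\one))$. If $\MM$ is unimodular, this map is
onto exactly when $\MM$ is semisimple. Unimodularity is equivalent to
$\Hom(I(\one),\one)\neq0$ \cite{ShimizuU}.
\item \cite{Miyamoto} For a $C_2$-cofinite VOA of CFT type, the modular
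transforms of a character are finite sums of terms
$\tau^k\e(\tau(h-c/24))f$. Here $f$ is a power series in $\e(\tau)$, and
$h$ is the lowest weight of a simple module. Moreover, every weak module
is a sum of grading-restricted generalized modules.
\end{enumerate}
We also identify VOA extensions with commutative algebras, and their
modules with local modules, compatibly with the braiding \cite{CKM}.

By (C1), $\Rep(W)$ is rigid and nondegenerate. We first split off its
pointed factor. For $J=J_\epsilon$, the lattice product restricts to a
map $\nu:J\boxtimes J\to W$. It is nonzero by leading terms, hence onto.
It satisfies $\nu\boxtimes1=\pm1\boxtimes\nu$, because the product of the
invertible module $V_{\epsilon,0}$ does. Let $Z=\ker\nu$. On
$Z\boxtimes J\boxtimes J$, the map $1\boxtimes1\boxtimes\nu$ has image
$Z$, and it equals $\nu\boxtimes1\boxtimes1=0$. So $Z=0$ and $J$ is
invertible.

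The lattice products now give
$J_\epsilon\boxtimes J_{\epsilon'}\cong J_{\epsilon+\epsilon'}$ and
$F(J_\epsilon)\cong V_{\epsilon,0}$, as nonzero maps between simple
objects. Since $F(J_\epsilon)$ is local, $J_\epsilon$ centralizes $A$ and
has the braiding and twist of $V_{\epsilon,0}$. The $J_\epsilon$ thus
span a pointed category $\PP$ with monodromy
$(-1)^{\epsilon\tp K_+\epsilon'}$. This is nondegenerate because
$\det K_+$ is odd. Grading $\Rep(W)$ by monodromy with $\PP$ gives:
\[
 \Rep(W)\simeq\PP\boxtimes\DD,
\]
where the centralizer $\DD$ of $\PP$ is nondegenerate and contains $A$.
Put $\MM=\DD_A$ and $\EE=\DD_A^{\mathrm{loc}}$. The category $\EE$ is
semisimple, with simple objects $V_a$ for $a\in\Gamma_+$.

\begin{proposition}
\label{prop:count}
The category $\MM$ is semisimple. Its simple objects are the $V_a$ and
exactly one further object $R$. The VOA $W$ is regular.
\end{proposition}

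\begin{proof}
By Proposition~\ref{prop:simple} and Lemma~\ref{lem:end}, (C2) applies.
We have $\Hom_{\MM}(F(X)\otimes_AV_{-a},A)=\Hom_{\DD}(X,V_a)$ for all
$X\in\DD$. Therefore, in $\DD\boxtimes\EE^{\mathrm{rev}}$:
\begin{equation}
 I(\one)=\bigoplus_{a\in\Gamma_+}V_a\boxtimes V_{-a}.
 \label{eq:I}
\end{equation}
The unit is a summand of the term $a=0$, so $\MM$ is unimodular.
Lemma~\ref{lem:end} gives:
\[
 \dim\End(I(\one))=2+(N^2-1)=N^2+1.
\]

Next we exhibit a nonlocal simple object. By \eqref{eq:char} and Poisson
summation, the ordinary character of $\bigoplus_\epsilon J_\epsilon$
transforms under $\tau\mapsto-1/\tau$ into:
\[
 \frac{2^{N/2}}{2\,\eta(\tau)^N}\sum_{y\in\Z^N}
 \Bigl(\frac1N\,\e(\tau\,y\tp K_+^{-1}y)
 -\frac1{\sqrt\mu}\,\e(\tau\,y\tp K_-^{-1}y)\Bigr).
\]
The term $y=\ee_0$ in the second sum cannot cancel, since the first sum
has exponents in $\frac1N\Z$. By \eqref{eq:gen} and (C4), some simple
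$W$-module has a twist of order divisible by $\mu$. Twists in $\PP$ have
order dividing $4$, so there is such a module $X$ in $\DD$. The weights
of the $V_a$ lie in $\frac1N\Z$, so $X$ is not a composition factor of
any of them. As $X\subset F(X)$, some composition factor $R$ of $F(X)$ in
$\MM$ is not local.

Thus $\MM$ has at least $N^2+1$ simple objects. By (C3), it has exactly
that many and is semisimple. Its center is then semisimple \cite{ENO},
and so are $\DD$ and $\Rep(W)$. The last sentence of (C4) gives
regularity.
\end{proof}

\section{Simple modules and the Haagerup--Izumi category}
\label{sec:center}

Since $R$ is the only nonlocal simple object, $V_aR=R=R^*$, and
$\FPdim R\geq N$. For $a\neq0$, the $W$-module underlying $V_a$ is simple
by Lemma~\ref{lem:end}; call it $Y_a$. Frobenius reciprocity gives
$F(T)=\one\oplus nR$ for some integer $n\geq0$. Frame characters show
that $Y_b\cong Y_a$ forces $b=\pm a$. So $F(Y_a)$ has one or two
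invertible summands. Its Frobenius--Perron dimension is that of $A$,
namely $2+n\FPdim R$. As $\FPdim R>1$, it follows that
$Y_a\cong Y_{-a}$ and:
\[
 F(Y_a)=V_a\oplus V_{-a}\oplus nR.
\]
Call the other simple objects $X$ of $\DD$, besides $\one$, $T$ and the
$Y_a$, \emph{exceptional}. They have $F(X)=n_XR$ with $n_X\geq1$.

The object of $\MM$ underlying $I(\one)$ is $\bigoplus M\otimes M^*$,
summed over the simple objects. Comparison with \eqref{eq:I} gives
$R^2=\bigoplus_aV_a\oplus nN^2R$. Put $d=\dim R$. Using
$\dim Z(\MM)=(\dim\MM)^2$, we find:
\begin{equation}
 d^2=N^2(1+nd),\qquad \dim A=2+nd,\qquad \dim\DD=(N\dim A)^2.
 \label{eq:dims}
\end{equation}

Let $S$ be the $S$-matrix of $\DD$, normalized by
$S_{\one,\one}=1/(N\dim A)$. The matrix $S^{\PP}$ of \eqref{eq:poisson}
is a normalized $S$-matrix of $\PP$. By Huang's theorem \cite{Huang},
Zhu's modular matrix for $W$ is $\widetilde S=\pm S^{\PP}\otimes S$.
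Conventions for duals do not matter, because contragredient modules have
the same frame character.

\begin{lemma}
\label{lem:zhu}
If $M$ is simple and $\ch M$ is a linear combination of the series
$\theta^\pm_{\epsilon,a}$, then $\sum_{M'}\widetilde S_{MM'}\ch M'$ is
the image of $\ch M$ under \eqref{eq:poisson}.
\end{lemma}

\begin{proof}
Let $v_j$ be a vector of square-bracket weight $k_j$ in the $j$th
Virasoro algebra. Zhu's recursion \cite{Zhu} provides a modular
differential operator $D_{v_j}$ in $\tau_j$, from weight $0$ to weight
$k_j$. It carries the character of a highest weight module to the trace
function of $v_j$. Hence the trace function of $\bigotimes_jv_j$ on any
$W$-module is obtained by applying $\prod_jD_{v_j}$ termwise to the frame
character and setting all $\tau_j=\tau$.

Apply these operators to the analytic identity \eqref{eq:poisson}, and
compare with Zhu's theorem. The difference of the two formal series in
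the lemma vanishes on the diagonal after any $\prod_jD_{v_j}$ is applied.
For $v_j=L[-2]^k\one$ the operator is monic of order $k$. So all partial
derivatives of the difference vanish on the diagonal. Each total weight
involves only finitely many frame weights, and polynomials separate
them. The difference is therefore zero.
\end{proof}

\begin{proposition}
\label{prop:list}
We have $n=1$ and $d=-Nt$. The simple objects of $\DD$ are the $N^2+3$
objects below, where $a\in\Gamma_+$ and $b\in\Gamma_-$ are nonzero and
taken up to sign.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lccc@{}}
\toprule
Object & Frame character & Dimension & Twist\\
\midrule
$\one$ & $\frac12(\theta^+_{0,0}-\theta^-_{0,0})$ & $1$ & $1$\\
$T$ & $\frac12(\theta^+_{0,0}+\theta^-_{0,0})$ & $t^2$ & $1$\\
$Y_a$ & $\theta^+_{0,a}$ & $1+t^2$ & $\e(q(a))$\\
$X_b$ & $\theta^-_{0,b}$ & $-Nt$ & $\e(q(b))$\\
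\bottomrule
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
Since $J_\epsilon\boxtimes V_a=V_{\epsilon,a}$, formula \eqref{eq:char}
gives the characters of $J_\epsilon T$ and $J_\epsilon Y_a$. Apply
Lemma~\ref{lem:zhu} to all the $J_\epsilon$ and cancel the invertible
matrix $S^{\PP}$. For every $\epsilon$ we obtain:
\[
 \pm\sum_{X\in\operatorname{Irr}\DD}\frac{\dim X}{N\dim A}\ch J_\epsilon X
 =\frac1{2N}\sum_a\theta^+_{\epsilon,a}
 -\frac1{2\sqrt\mu}\sum_b\theta^-_{\epsilon,b}.
\]
By the known characters and dimensions, the left side equals:
\[
 \pm\Bigl(\frac1{2N}\sum_a\theta^+_{\epsilon,a}
 +\frac d{2N\dim A}\,\Xi_\epsilon\Bigr),\qquad
 \Xi_\epsilon=n\,\theta^-_{\epsilon,0}
 +2\sum_{X\text{ exceptional}}n_X\ch J_\epsilon X.
\]
The series $\Xi_0$ is the character of a $U$-module. With the lower sign
it would contain generic Verma modules with multiplicities of both signs.
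So the upper sign holds, and $d/\dim A<0$. By \eqref{eq:dims},
$(N\dim A/d)^2=n^2N^2+4$. Thus:
\begin{equation}
 \Xi_\epsilon=\varrho\sum_b\theta^-_{\epsilon,b},\qquad
 \varrho=\sqrt{\frac{n^2N^2+4}{N^2+4}}.
 \label{eq:Xi}
\end{equation}
The number $\varrho$ is rational and $\mu$ is not a square, so $n\neq0$.
In the nongeneric blocks, $\Xi_0$ contains at least $n\theta^-_{0,0}$,
and the right side is $\varrho\,\theta^-_{0,0}$. Hence
$n\leq\varrho$, which forces $n=\varrho=1$. Now \eqref{eq:dims} gives
$d\in\{N\delta,-Nt\}$, and the sign of $d/\dim A$ selects $-Nt$. The
other dimensions follow from $1-Nt=t^2$.

By \eqref{eq:Xi}, $\sum n_X\ch X$ is the sum of the $\theta^-_{0,b}$ over
the $(\mu-1)/2$ nonzero classes $\{b,-b\}$. This is a multiplicity-free
sum of generic Verma modules, so every $n_X=1$. By (V2), applied to the
first factor, each exceptional module is supported in a single class. If
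there are $k$ exceptional modules, \eqref{eq:dims} reads:
\[
 1+t^4+\tfrac12(N^2-1)(1+t^2)^2+kN^2t^2=N^2(1+t^2)^2.
\]
Since $(1+t^2)^2=\mu t^2$, this gives $k=(\mu-1)/2$. So each class
carries exactly one module $X_b$. Its weights are congruent to
$(r\tp K_-r-N)/4$ with $r\in\jj+2b+2\Z^N$, hence to $q(b)$ modulo $\Z$.
\end{proof}

\paragraph{The second condensation.}
Write $\Gamma_+=H\oplus G$, where $H$ and $G$ are the two coordinate axes
of the hyperbolic form. Then $A'=\bigoplus_{a\in H}V_a$ is a Lagrangian
algebra in $\EE$. It is therefore a Lagrangian algebra in $\DD$, with
trivial twist and dimension $N(1+t^2)$. Define $\HH=\DD_{A'}$. By
\cite[Corollary 4.1]{DMNO}, the free-module functor lifts to a braided
equivalence $\DD\simeq Z(\HH)$, with $I(\one)=A'$. The category $\HH$ has
a spherical structure for which this functor preserves dimensions
\cite[Theorems 1.17--1.18]{KO}. Dimensions of simple objects determine a
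pivotal structure, so the equivalence is ribbon.

It remains to find the fusion rules. The tensor functor
$\Phi=A'\otimes_A-:\MM\to\HH$ is dominant, and:
\[
 \Hom(\Phi M,\Phi M')=\bigoplus_{a\in H}\Hom(M,V_aM').
\]
The $\Phi(V_g)$, $g\in G$, are thus distinct invertible objects, which we
denote by $g$. Their associator is trivial because $q$ vanishes on $G$.
The algebra $\End\Phi(R)$ is a twisted group algebra of the cyclic group
$H$, so it is $\C[H]$. Hence $\Phi(R)$ is a sum of $N$ distinct simple
objects, and $\HH$ has no others besides the $g$. The characters of $H$
act on $A'$, and so on $\HH$. They fix each $g$ and permute the summands
of $\Phi(R)$ transitively. Each summand $\rho$ therefore has dimension
$d/N=-t$ and Frobenius--Perron dimension $\delta$.

Decomposing $\rho\rho^*$ gives $\delta^2=k+k'\delta$, where $k$ is the
order of the stabilizer of $\rho$ in $G$. As $\delta$ is irrational,
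$k=1$ and $k'=N$. So the summands of $\Phi(R)$ are the $g\rho$, and
$\rho g=\iota(g)\rho$ for an automorphism $\iota$ of $G$. The class
$\Phi F(Y_g)-\Phi F(A)=g+(-g)-2\cdot\one$ is central in $K_0(\HH)$. Taking $g$ to
be a generator shows that $\iota=\pm1$. If $\iota=1$, then $K_0(\HH)$ is
commutative. But $K_0(\HH)\otimes\C\cong\End_{\DD}(A')$ by (C3), and $A'$
contains $Y_a$ twice for $0\neq a\in H$. So $\iota=-1$.

If $\rho^*=g\rho$, then $\rho=\rho^{**}=(2g)\rho$, so $g=0$. Thus
$\rho^2=\one\oplus\bigoplus m_g\,g\rho$ with $\sum m_g=N$. The
autoequivalence taking $\rho$ to $h\rho$ fixes $\rho^2=(h\rho)^2$, which
gives $m_{g+h}=m_g$. Hence every $m_g=1$. This proves part (i) of
Theorem~\ref{thm:main} and all of its assertions about $W_N$.

\section{A VOA for the center}
\label{sec:extension}

We remove $\PP$ as Evans and Riesen do. Let $Q$ be the $E_7$ root lattice
and let $u\in Q^*$ have norm $3/2$. Add $u(-2)\one$ to the conformal
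vector of $V_Q$ \cite{DM}. The central charge becomes $-11$, and $e^\gamma$
acquires the weight $\frac12(\gamma-u,\gamma-u)-\frac34$. So $V_Q$ has
lowest weight $0$ and $V_{Q+u}$ has lowest weight $-3/4$. The shifted
algebra is self-contragredient because $2u\in Q$.

Let $(\sigma\epsilon)_j\in\{0,1\}$ be the residue of
$\epsilon_j-\epsilon_{j+1}+\epsilon_0$ modulo $2$. The identity
$x\tp K_+x=\sum_j(x_j-x_{j+1}+x_0)^2$ shows that $\sigma$ is invertible
and that $\epsilon\tp K_+\epsilon\equiv|\sigma\epsilon|$ modulo $4$.
Adjoining the vectors $(\beta(\epsilon)/2,((\sigma\epsilon)_ju)_j)$ to
$\Lambda\oplus Q^N$ therefore gives an even lattice. By (V3), its vertex
algebra has the subalgebra:
\[
 E=\bigoplus_\epsilon E^\epsilon,\qquad
 E^\epsilon=J_\epsilon\otimes\bigotimes_jV_{Q+(\sigma\epsilon)_ju}.
\]
We give $E$ the conformal vector of $V=E^0=W\otimes V_Q^{\otimes N}$, of
central charge $-16N$.

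Let $\ell$ be the number of indices with $\epsilon_j\neq\epsilon_{j+1}$;
it is even. The lowest weight of $J_\epsilon$ is attained at
$r=\jj+\epsilon$ and equals $(\ell+3N\epsilon_0)/4$. Also
$|\sigma\epsilon|$ is $\ell$ if $\epsilon_0=0$, and $N-\ell$ otherwise.
So $E^\epsilon$ has lowest weight $-\ell/2$ or $\ell$, respectively.
Thus $E$ is integer graded, with least degree $-(N-1)/2$.

For its unshifted conformal vector, $V$ is regular, $C_2$-cofinite and of
CFT type. Weak modules, braidings and $C_2$-spaces are unaffected by the
shift, and simple modules remain ordinary. Each simple $V$-module is
$C_2$-cofinite over $V$ \cite[Proposition 5.2]{ABD}. As $E$ is a finite
sum of them, $E$ is $C_2$-cofinite.

Any weak $E$-module is a sum of simple $V$-modules $X$. The $E^\epsilon$
are simple currents, and the $E^\epsilon\boxtimes X$ are pairwise
nonisomorphic because $\PP$ is a Deligne factor. So $E\cdot X$ is a
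multiplicity-free finite sum of the modules $E^\epsilon\cdot X$, each of
which generates it. It is therefore a simple ordinary $E$-module. This
proves that $E$ is regular and, taking $X=V$, that it is simple. The
module $E^\vee$ contains $V^\vee\cong V$, and hence a vector killed by
$L_{-1}$. The resulting map $E\to E^\vee$ is an isomorphism by
simplicity.

Finally, $\Rep(V)=\DD\boxtimes\PP\boxtimes\Rep(V_Q^{\otimes N})$. The last
two factors form a nondegenerate pointed category of rank $4^N$, in which
$E$ is a Lagrangian algebra with trivial twist. Induction therefore gives
a ribbon equivalence $\DD\simeq\Rep(E)$. This completes parts (ii) and
(iii).

\section{The modular data}
\label{sec:modular}

Put $u_N=(N^2-N+2)/2$. As noted in \cite{ER},
$u_N^2=N+\mu(N-1)^2/4$. So $u_N$ is a unit modulo $\mu$, and by
\eqref{eq:gen} the group $\Gamma_-$ is isometric to $\Z/\mu$ with
$q(b)=b^2/\mu$. No condition on the factorization of $\mu$ is involved.

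The proof of Proposition~\ref{prop:list} showed that
$\widetilde S=S^{\PP}\otimes S$. Apply Lemma~\ref{lem:zhu} to each simple
object of $\DD$. By \eqref{eq:char} and \eqref{eq:Xi}, the Verma modules
in $\ch J_\epsilon X$ have labels congruent to $\jj+\epsilon$ modulo $2$,
so the terms with $\epsilon=0$ can be compared separately. The characters
in Proposition~\ref{prop:list} are linearly independent. It follows that
$S$ is the matrix, in this basis, of the two finite Fourier transforms in
\eqref{eq:poisson}.

Substitute $\theta^+_{0,0}=\ch T+\ch\one$ and
$\theta^-_{0,0}=\ch T-\ch\one$, and set
$\nu_\pm=\frac12(N^{-1}\pm\mu^{-1/2})$. With the columns ordered as
$\one,T,Y_{(x',y')},X_{b'}$, and the rows likewise, the entries are:
\begin{equation}
 S=\begin{pmatrix}
 \nu_+&\nu_-&\dfrac1N&-\dfrac1{\sqrt\mu}\\[3mm]
 \nu_-&\nu_+&\dfrac1N&\dfrac1{\sqrt\mu}\\[3mm]
 \dfrac1N&\dfrac1N&\dfrac2N\cos\dfrac{2\pi(xy'+x'y)}N&0\\[3mm]
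 -\dfrac1{\sqrt\mu}&\dfrac1{\sqrt\mu}&0&\dfrac2{\sqrt\mu}\cos\dfrac{4\pi bb'}\mu
 \end{pmatrix}.
 \label{eq:S}
\end{equation}
The twists come from Proposition~\ref{prop:list}:
\begin{equation}
 T^{\mathrm{rib}}=\operatorname{diag}\bigl(1,1,\e(xy/N),\e(b^2/\mu)\bigr).
 \label{eq:T}
\end{equation}
Here $S_{\one,\one}=1/(N(1+t^2))=1/\dim\HH$. These are the matrices of
$\MD_-(\Z/N;\Z/\mu,b\mapsto b^2/\mu)$, as displayed in
\cite[Section 5]{ER}. The proof of Theorem~\ref{thm:main} is complete.
\qed

\section{Scope and related work}
\label{sec:scope}

The theorem and its principal objects belong to Evans and Riesen. From
\cite{ER} we have taken the lattice $\Lambda$, the shape of the deformed
conformal vector, the currents $J_\epsilon$, the forms $K_\pm$ and the use
of frame-refined traces. The two condensations, the $E_7$ extension and
the isometry $u_N$ are also theirs. So is the plan for
$C_2$-cofiniteness: prove finiteness over the stress classes, then carry
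their values around the cycle. Our comparisons with their full manuscript
rest on its description in \cite{ER}.

Several other ideas have earlier sources. Perturbing two free-field
Virasoro vectors by an exponential is due to Frenkel and Styrkas
\cite{FS}, and the formula for $\Omega_k$ extends this to a chain. A
conformal vector containing $\partial^2e^B$ appears, in rank one, in the
Urod algebra of Bershtein--Feigin--Litvinov \cite{BFL}. The comparison of
free modules in Proposition~\ref{prop:simple} is the mechanism behind the
gluing theorem of Creutzig--Kanade--McRae \cite{Gluing}.
Lemma~\ref{lem:zhu} is a formal version of a theorem of Krauel and
Miyamoto \cite{KM}. For a single Virasoro factor, the analogous algebras
and their theta characters go back to Flohr \cite{Flohr}; see also
\cite{Evans}.

To our knowledge, the new steps are the closing of the frame by the
derivation $\Delta$, the simplicity argument based on \eqref{eq:L1}, the
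growth argument for \eqref{eq:ode}, the count in
Proposition~\ref{prop:count}, and the inequality $n\leq\varrho$. The count
depends on the recent preprint \cite{McRae}, which extends the rigidity
criterion of Etingof and Penneys \cite{EP} used in \cite{ER}.

Like \cite{ER}, this article does not identify $\HH_N$ with any
independently given Haagerup--Izumi category, and it does not realize the
positive spherical branch.

\begin{thebibliography}{99}
\small

\bibitem{ABD} T.~Abe, G.~Buhl and C.~Dong, Rationality, regularity, and
$C_2$-cofiniteness, \emph{Trans. Amer. Math. Soc.} 356 (2004).

\bibitem{BFL} M.~Bershtein, B.~Feigin and A.~Litvinov, Coupling of two
conformal field theories and Nakajima--Yoshioka blow-up equations,
arXiv:1310.7281.

\bibitem{CSZ} K.~Coulembier, M.~Stroi\'nski and T.~Zorman, Simple algebras
and exact module categories, arXiv:2501.06629.

\bibitem{CG} T.~Creutzig and D.~Gaiotto, Vertex algebras for S-duality,
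\emph{Comm. Math. Phys.} 379 (2020).

\bibitem{CJORY} T.~Creutzig, C.~Jiang, F.~Orosz Hunziker, D.~Ridout and
J.~Yang, Tensor categories arising from the Virasoro algebra,
\emph{Adv. Math.} 380 (2021).

\bibitem{CKM} T.~Creutzig, S.~Kanade and R.~McRae, Tensor categories for
vertex operator superalgebra extensions, \emph{Mem. Amer. Math. Soc.} 295
(2024).

\bibitem{Gluing} T.~Creutzig, S.~Kanade and R.~McRae, Gluing vertex
algebras, \emph{Adv. Math.} 396 (2022).

\bibitem{CMY} T.~Creutzig, R.~McRae and J.~Yang, Direct limit completions
of vertex tensor categories, \emph{Commun. Contemp. Math.} 24 (2022).

\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, The Witt
group of non-degenerate braided fusion categories, \emph{J. Reine Angew.
Math.} 677 (2013).

\bibitem{DL} C.~Dong and J.~Lepowsky, \emph{Generalized Vertex Algebras and
Relative Vertex Operators}, Birkh\"auser, 1993.

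\bibitem{DM} C.~Dong and G.~Mason, Shifted vertex operator algebras,
\emph{Math. Proc. Cambridge Philos. Soc.} 141 (2006).

\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, On fusion categories,
\emph{Ann. of Math.} 162 (2005).

\bibitem{EP} P.~Etingof and D.~Penneys, Rigidity of non-negligible objects
of moderate growth in semisimple braided categories, preprint (2024).

\bibitem{Evans} D.~E.~Evans, A vertex operator algebra for the S-fold
realisation of a non-unitary Haagerup--Izumi modular fusion category,
arXiv:2610.26341.

\bibitem{EG11} D.~E.~Evans and T.~Gannon, The exoticness and realisability
of twisted Haagerup--Izumi modular data, \emph{Comm. Math. Phys.} 307
(2011).

\bibitem{EG17} D.~E.~Evans and T.~Gannon, Non-unitary fusion categories and
their doubles via endomorphisms, \emph{Adv. Math.} 310 (2017).

\bibitem{ER} D.~E.~Evans and A.~Riesen, Vertex operator algebra
realizations of untwisted Haagerup--Izumi centers, arXiv:2610.32928.

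\bibitem{FF} B.~Feigin and D.~Fuchs, Representations of the Virasoro
algebra, in \emph{Representation of Lie Groups and Related Topics}, Gordon
and Breach, 1990.

\bibitem{Flohr} M.~Flohr, W-algebras, new rational models and completeness
of the $c=1$ classification, \emph{Comm. Math. Phys.} 157 (1993).

\bibitem{FS} I.~Frenkel and K.~Styrkas, Modified regular representations of
affine and Virasoro algebras, VOA structure and semi-infinite cohomology,
arXiv:math/0409117.

\bibitem{FZ} I.~Frenkel and M.~Zhu, Vertex operator algebras associated to
modified regular representations of the Virasoro algebra, arXiv:1012.5443.

\bibitem{GSY} T.~Gannon, A.~Schopieray and H.~Yadav, On Haagerup--Izumi
fusion categories, arXiv:2609.25185.

\bibitem{HuangTC} T.-C.~Huang, Cyclic Haagerup--Izumi fusion categories at
every odd order, arXiv:2609.15986.

\bibitem{Huang} Y.-Z.~Huang, Rigidity and modularity of vertex tensor
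categories, \emph{Commun. Contemp. Math.} 10 (2008).

\bibitem{IK} K.~Iohara and Y.~Koga, \emph{Representation Theory of the
Virasoro Algebra}, Springer, 2011.

\bibitem{Izumi} M.~Izumi, The structure of sectors associated with
Longo--Rehren inclusions II, \emph{Rev. Math. Phys.} 13 (2001).

\bibitem{KO} A.~Kirillov, Jr. and V.~Ostrik, On a $q$-analogue of the McKay
correspondence and the ADE classification of $\mathfrak{sl}_2$ conformal
field theories, \emph{Adv. Math.} 171 (2002).

\bibitem{KM} M.~Krauel and M.~Miyamoto, A modular invariance property of
multivariable trace functions for regular vertex operator algebras,
\emph{J. Algebra} 444 (2015).

\bibitem{Li} H.~Li, Symmetric invariant bilinear forms on vertex operator
algebras, \emph{J. Pure Appl. Algebra} 96 (1994).

\bibitem{Deligne} R.~McRae, Deligne tensor products of categories of
modules for vertex operator algebras, preprint (2023).

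\bibitem{McRae} R.~McRae, Rigidity for pivotal braided r-categories of
moderate growth and applications to vertex operator algebras,
arXiv:2611.17732.

\bibitem{Miyamoto} M.~Miyamoto, Modular invariance of vertex operator
algebras satisfying $C_2$-cofiniteness, \emph{Duke Math. J.} 122 (2004).

\bibitem{MiyC1} M.~Miyamoto, $C_1$-cofiniteness and fusion products for
vertex operator algebras, in \emph{Conformal Field Theories and Tensor
Categories}, Springer, 2014.

\bibitem{Shimizu} K.~Shimizu, The monoidal center and the character
algebra, \emph{J. Pure Appl. Algebra} 221 (2017), arXiv:1504.01178.

\bibitem{ShimizuU} K.~Shimizu, On unimodular finite tensor categories,
\emph{Int. Math. Res. Not.} (2017), arXiv:1402.3482.

\bibitem{SY} K.~Shimizu and H.~Yadav, Commutative exact algebras and
modular tensor categories, preprint (2024).

\bibitem{Zhu} Y.~Zhu, Modular invariance of characters of vertex operator
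algebras, \emph{J. Amer. Math. Soc.} 9 (1996).

\end{thebibliography}
\end{document}
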